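\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bh}{{\bf h}}

\begin{document}

\title[Varadhan's formula on p.c.f. self-similar sets]{Varadhan's formula on p.c.f. self-similar sets: non-existence of the short-time limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We study the short-time behavior of the off-diagonal heat kernel on symmetric post-critically finite (p.c.f.) self-similar sets. Varadhan's limit $\lim_{t\to0}t^{\kappa}\log p_t(x,y)$ is known not to exist on the Sierpinski gasket. We prove that it does not exist on any polygasket, on Lindstr\o m's snowflake, or on the gaskets of any level and dimension. These results follow from a general criterion involving the shortest walks in the first-level network and a gap in the spectrum, which does not require spectral decimation. For the gaskets and polygaskets, we also show that the Schilder-type large deviation principle fails.
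\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec1}

Let $p_t(x,y)$ be the heat kernel of the Laplace operator on $\mathbb R^n$ or on a closed Riemannian manifold. Varadhan's formula \cite{V} states that
\begin{equation}\label{varadhan}
\lim_{t\to0}t\log p_t(x,y)=-\tfrac14d(x,y)^2,
\end{equation}
where $d$ is the geodesic distance. Its counterpart for paths is Schilder's large deviation principle for the Brownian motion run for a short time.

On fractals, the heat kernel decays at a different rate. By the estimates of Barlow--Perkins \cite{BP} on the Sierpinski gasket (SG), and of Kumagai \cite{Ku1} on the nested fractals of Lindstr\o m \cite{L} (see also \cite{B,FHK}), one has $-\log p_t(x,y)\asymp t^{-\kappa}$ as $t\to0$ for $x\neq y$. Here $\kappa=1/(d_w-1)$, and $d_w$ is the walk dimension in the shortest path metric. The analogue of \eqref{varadhan} would be the existence of
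\begin{equation}\label{limit}
\lim_{t\to0}t^{\kappa}\log p_t(x,y).
\end{equation}

The study of \eqref{limit} goes back to Kumagai \cite{Ku2}. For a class of affine nested fractals, he proved convergence along geometric sequences of times, with limits described by a periodic function. On SG this function is not constant, so that \eqref{limit} does not exist, and Ben Arous and Kumagai \cite{BAK} obtained the corresponding large deviation principle along such sequences. See \cite{N} for scale irregular gaskets and \cite[Section 2.2]{ACK} for a survey.

The difficulty in going beyond SG is to show that the periodic function really oscillates. Functions of this kind are known to be extremely close to constants \cite{BiB}. When the renormalization is a rational map of one variable, as in spectral decimation, one can use its Julia set. This was done for the on-diagonal and spectral asymptotics in \cite{GW,KT,DGV}. On general nested fractals, the oscillation of the eigenvalue counting function \cite{BK} and of $p_t(x,x)$ \cite{Kaj} has been proved by means of localized eigenfunctions. These vanish at the boundary points and do not contribute to the heat kernel between them. To our knowledge, the existence of \eqref{limit} has remained undecided for the standard examples without spectral decimation, such as the pentagasket and Lindstr\o m's snowflake.

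\medskip

In this paper, we settle the question for these examples. We work on a symmetric p.c.f. self-similar set $K$ with boundary $V_0$ and set of vertices $V_*$, under two conditions which can be described informally as follows (see Definitions \ref{defrigid} and \ref{defE}).

\medskip

\noindent(R):\quad {\it all shortest walks through the $1$-cells between two given boundary points use the same number of steps of each type;}

\smallskip

\noindent(E):\quad {\it for some real $\lambda<0$, the normalized Green function between boundary points tends to zero along the sequence $\tau^n\lambda$, where $\tau$ is the time scaling factor.}

\medskip

Firstly, we prove that (R) and (E) together exclude Varadhan's formula (Theorem \ref{main}). Condition (E) holds whenever the Laplacian has spectral gaps in the sense of Strichartz \cite{S}, and we give a second sufficient condition in terms of the resistance scaling factor alone (Proposition \ref{propE}).

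Secondly, we apply the method to the classical examples and obtain the following unconditional results (Theorems \ref{thmdouble}, \ref{thmpoly} and \ref{thmsnow}).

\medskip

{\it On every polygasket, and on the Sierpinski gaskets of all levels and all dimensions at least two, the limit \eqref{limit} exists for no pair of distinct points of $V_*$, and the Schilder-type large deviation principle fails. On Lindstr\o m's snowflake, the limit \eqref{limit} fails to exist for some pair of boundary points.}

\medskip

The proof transfers the Green function from one scale to the next through the finitely many points where cells meet. The resulting map of several variables is a form of the renormalization map studied by Sabot \cite{Sa}. Its leading terms are governed by the shortest path matrices of \cite{Ku1,FHK}. If \eqref{limit} exists, the exponent of decay of the Green function is a pure power $\lambda^\theta$ for $\lambda>0$. The main step is to continue this identity through the upper half-plane and across the negative axis, although the Green function may have zeros on the way. On the negative axis the Green function is real, and this is incompatible with $\lambda^\theta$.

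We remark that we do not treat every nested fractal. Condition (R) can fail when shortest walks of different composition tie, and we do not know whether (E) always holds. The method does not apply to Sierpinski carpets.

\medskip

The paper is arranged as follows. Section \ref{sec2} contains the setting and some facts on Green functions. In Section \ref{sec3}, we introduce the transfer map and compare it with shortest walks. Section \ref{sec4} concerns condition (E). In Section \ref{sec5}, we prove Theorem \ref{main}, and Section \ref{sec6} is devoted to the examples.

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The letters $c,C$ denote positive constants which may change from line to line, and $\mathbb S=\mathbb C\setminus(-\infty,0]$.

\section{\bf Preliminaries}\label{sec2}

We use the notation of \cite{K}. Let $K$ be a connected p.c.f. self-similar set with contractions $\{F_i\}_{i=1}^N$ and boundary $V_0$, $\#V_0\geq2$. For a word $\omega$ of length $n$, the set $F_\omega(K)$ is an {\it $n$-cell}. Put $V_n=\bigcup_{|\omega|=n}F_\omega(V_0)$ and $V_*=\bigcup_nV_n$. Recall that an $n$-cell $F_\omega(K)$ meets $V_0$ and the other $n$-cells only at points of $F_\omega(V_0)$.

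Let $\mu$ be the self-similar probability measure with equal weights. Let $(\mathcal E,\mathcal F)$ be the resistance form of a regular harmonic structure with equal renormalizing factors $r\in(0,1)$. Thus a continuous function $u$ belongs to $\mathcal F$ if and only if all $u\circ F_i$ do, and $\mathcal E[u]=r^{-1}\sum_i\mathcal E[u\circ F_i]$. Setting
\[
\tau=N/r,\qquad \mathcal E_\lambda[u]=\mathcal E[u]+\lambda\int_Ku^2d\mu,
\]
we have
\begin{equation}\label{scaling}
\mathcal E_{\tau^n\lambda}[u]=r^{-n}\sum_{|\omega|=n}\mathcal E_\lambda[u\circ F_\omega].
\end{equation}

We assume throughout that there is a group $\mathcal G$ of homeomorphisms of $K$, preserving $V_0$, $\mu$ and $\mathcal E$, and that the following hold.

\smallskip

(S1). For $g\in\mathcal G$ and each $i$, there are $j$ and $g'\in\mathcal G$ with $g\circ F_i=F_j\circ g'$.

(S2). Any two points of $V_0$ are interchanged by an element of $\mathcal G$.

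(S3). Each point of $V_0$ lies in exactly one $1$-cell, and each $1$-cell contains at most one point of $V_0$.

\smallskip

\noindent These are the familiar properties of nested fractals with their Brownian motions; see \cite{L} and \cite[Section 3.8]{K}. A {\it type} is a $\mathcal G$-orbit of pairs of distinct points of $V_0$, and $T$ denotes the number of types.

Let $X$ be the diffusion of $(\mathcal E,\mathcal F)$ on $L^2(K,\mu)$, and $p_t(x,y)$ its heat kernel. Let $0=\lambda_0<\lambda_1\leq\cdots$ be the Neumann eigenvalues, with orthonormal eigenfunctions $\varphi_k$. The Green function
\[
g_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt=\sum_k\frac{\varphi_k(x)\varphi_k(y)}{\lambda+\lambda_k},\qquad\lambda>0,
\]
extends meromorphically to $\lambda\in\mathbb C$ by the absolutely convergent series. It is the reproducing kernel of $\mathcal E_\lambda$. Hence for a finite set $B\subset K$ and $\lambda>0$,
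\begin{equation}\label{trace}
\min\{\mathcal E_\lambda[u]:\ u|_B=f\}=\langle f,(g_\lambda|_{B\times B})^{-1}f\rangle,
\end{equation}
and by the Markov property the matrix $(g_\lambda|_{B\times B})^{-1}$ has nonpositive off-diagonal entries. With $\sigma_y$ the hitting time of $y$, we put
\[
h_\lambda(x,y)=\frac{g_\lambda(x,y)}{g_\lambda(y,y)},\qquad\text{so that }h_\lambda(x,y)=\mathbb E_xe^{-\lambda\sigma_y}\text{ for }\lambda>0.
\]
For $p\in V_0$, the function $G(\lambda)=g_\lambda(p,p)$ does not depend on $p$. For distinct $p,q\in V_0$, $h_\lambda(p,q)$ depends only on the type $\alpha$ of the pair, and we denote it by $h_\alpha(\lambda)$.

By a {\it Stieltjes function} we mean a nonzero convergent sum $f(\lambda)=\sum_kc_k/(\lambda+s_k)$, where $c_k\geq0$ and $0\leq s_k\to\infty$. Such a function maps the upper half-plane to the lower one, and is strictly decreasing between its poles. Consequently, a quotient of two Stieltjes functions takes no value in $(-\infty,0]$ on $\mathbb S$. Moreover, for each $\delta>0$,
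\begin{equation}\label{sector}
|f(\lambda)|\asymp\sum_k\frac{c_k}{|\lambda+s_k|}\asymp f(|\lambda|),\qquad|\arg\lambda|\leq\pi-\delta,
\end{equation}
since all the terms have arguments in an interval of length $\pi-\delta$.

\begin{lemma}\label{lemdecay}
For every type $\alpha$, $h_\alpha(\tau^n\lambda)\to0$ as $n\to\infty$, locally uniformly in $\lambda\in\mathbb S$.
\end{lemma}
\begin{proof}
For $\lambda>0$ this holds because $\sigma_q>0$ almost surely under $\mathbb P_p$. By the Cauchy--Schwarz inequality and \eqref{sector}, $h_\alpha$ is bounded in each sector $|\arg\lambda|\leq\pi-\delta$. The assertion follows from Vitali's theorem.
\end{proof}

\begin{lemma}\label{lemabel}
Let $\kappa>0$ and $\theta=\kappa/(1+\kappa)$. If $t^\kappa\log p_t(x,y)\to-c\in(-\infty,0)$ as $t\to0$, then
\[
\lim_{\lambda\to+\infty}\lambda^{-\theta}\log g_\lambda(x,y)=-\inf_{s>0}(s+cs^{-\kappa}).
\]
\end{lemma}
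\begin{proof}
For fixed $t_0>0$, the integral over $[t_0,\infty)$ defining $g_\lambda$ is $O(e^{-\lambda t_0})$. On $(0,t_0)$, substitute $t=s\lambda^{\theta-1}$ and apply Laplace's method.
\end{proof}

\section{\bf Transfer map and shortest walks}\label{sec3}

In this section, we express the Green function at $\tau^n\lambda$ through its boundary values at $\lambda$, and identify the leading terms.

For $1\leq i\leq N$, let $B_i$ be the set of $v\in V_0$ such that $F_i(v)$ belongs to $V_0$ or to another $1$-cell. If $\omega$ has last letter $i$, we call the points of $F_\omega(B_i)$ the {\it ports} of the cell $F_\omega(K)$. Let $W_n$ be the set of ports of all $n$-cells. Then $V_{n-1}\subset W_n$, and a point shared by two $n$-cells is a port of both. A type is {\it active} if it is the type of a pair contained in some $B_i$. We denote the set of active types by $\mathcal A$, and put
\[
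\bh(\lambda)=(h_\alpha(\lambda))_{\alpha\in\mathcal A},\qquad w(\lambda)=(-\log|h_\alpha(\lambda)|)_{\alpha\in\mathcal A}.
\]

A {\it step} consists of an $n$-cell $F_\omega(K)$ and an ordered pair $F_\omega(u),F_\omega(v)$ of its distinct ports. Its type is that of $(u,v)$. An {\it $n$-walk} is a finite sequence of steps, each starting where the previous one ends. Its {\it count vector} $\nu\in\mathbb Z_{\geq0}^{\mathcal A}$ records the number of steps of each type. For $z\in(0,\infty)^{\mathcal A}$ and $x,y\in W_n$, let $d_n(x,y;z)$ be the least value of the {\it length} $\nu\cdot z$ among $n$-walks from $x$ to $y$. Define
\[
L_\alpha(z)=d_1(p,q;z),\qquad\text{$(p,q)$ a pair in $V_0$ of type $\alpha\in\mathcal A$}.
\]
By (S1), this does not depend on the pair. The map $L=(L_\alpha)$ is continuous, increasing and homogeneous of degree one.

\begin{definition}\label{defrigid}
A vector $z\in(0,\infty)^{\mathcal A}$ is a {\rm length vector} if $L(z)=\ell z$ for some $\ell$. It is {\rm rigid} if, for each $\alpha\in\mathcal A$, all shortest $1$-walks joining a pair of type $\alpha$ have the same count vector $A_\alpha$. In that case $A$ denotes the matrix with rows $A_\alpha$, so that $Az=\ell z$. Condition {\rm(R)} means that every length vector is rigid.
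\end{definition}

By monotonicity, $\ell$ is the same for all length vectors. Two boundary points are joined by a walk with at most $N$ steps, and by (S3) they are not joined by a single step. Hence $2\leq\ell\leq N$, and
\[
\theta:=\frac{\log\ell}{\log\tau}\in(0,1).
\]
Since $z_\alpha=d_1(p,q;z)/\ell$, a length vector satisfies the triangle inequality on the ports of each cell. We use the norm $\|v\|=\max_\alpha|v_\alpha|/z_\alpha$.

\medskip

{\it\noindent{\bf Remark.} Condition {\rm(R)} holds if $\ell$ is an algebraic number of degree $\#\mathcal A$. Indeed, any choice of shortest walks gives an integer matrix with eigenvector $z$ and irreducible characteristic polynomial. So the coordinates of $z$ are rationally independent.}

\medskip

For $\xi\in\mathbb C^{\mathcal A}$, let $Y_i(\xi)$ be the $B_i\times B_i$ matrix with zero diagonal whose $(u,v)$-entry is $\xi_\alpha$, where $\alpha$ is the type of $(u,v)$. Place a copy of $(I+Y_i(\xi))^{-1}$ on the ports of each $n$-cell with last letter $i$, and let $M_n(\xi)$ be the $W_n\times W_n$ matrix obtained by adding these copies. The {\it transfer map} $\Phi=(\Phi_\alpha)_{\alpha\in\mathcal A}$ is the rational map
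\[
\Phi_\alpha(\xi)=\frac{M_1(\xi)^{-1}(p,q)}{M_1(\xi)^{-1}(q,q)},\qquad(p,q)\text{ of type }\alpha.
\]

\begin{proposition}\label{proptransfer}
For $x,y\in W_n$, we have the identity of meromorphic functions
\begin{equation}\label{transfer}
g_{\tau^n\lambda}(x,y)=r^nG(\lambda)\,M_n(\bh(\lambda))^{-1}(x,y).
\end{equation}
In particular, $\bh(\tau\lambda)=\Phi(\bh(\lambda))$.
\end{proposition}
\begin{proof}
Let $\lambda>0$. With the values on $W_n$ prescribed, the terms in \eqref{scaling} can be minimized separately. Since $g_\lambda|_{B_i\times B_i}=G(\lambda)(I+Y_i(\bh(\lambda)))$, formula \eqref{trace} gives \eqref{transfer}. The identity extends by analytic continuation.
\end{proof}

Let $\deg(x)$ be the number of $1$-cells containing $x$. Near $\xi=0$, we have $(I+Y_i)^{-1}=I-Y_i+Y_i^2-\cdots$, and $M_1(0)$ is the diagonal matrix $\deg$. Expanding $M_1^{-1}$ in a Neumann series and using (S3), we obtain
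\begin{equation}\label{series}
\Phi_\alpha(\xi)=(1+O(|\xi|))\sum_\nu c_{\alpha,\nu}\,\xi^\nu,
\end{equation}
where $\nu$ runs over the count vectors of $1$-walks from $p$ to $q$. Each walk contributes a real number to the coefficient of its count vector. If no two consecutive steps of the walk are in the same cell, its contribution is
\begin{equation}\label{weight}
\prod_x\deg(x)^{-1}>0,
\end{equation}
the product being over the successive points of the walk.

In particular $\Phi(\xi)=O(|\xi|^2)$. We fix a ball $U$ centered at $0$ on which $\Phi$ is holomorphic and $|\Phi(\xi)|\leq|\xi|/2$. Since $G(\tau\lambda)=rG(\lambda)(1+O(|\bh(\lambda)|))$, we get
\begin{equation}\label{Gsize}
G(\tau^n)\asymp r^n.
\end{equation}
Together with \eqref{transfer} and monotonicity in $\lambda$, this shows that for $x,y\in V_*$,
\begin{equation}\label{gversush}
\log g_\lambda(x,y)=\log h_\lambda(x,y)+O(\log\lambda),\qquad\lambda\to+\infty.
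\end{equation}

\begin{lemma}\label{lemreal}
Fix $n$ and distinct $x,y\in W_n$. As $\lambda\to+\infty$,
\[
-\log h_{\tau^n\lambda}(x,y)=d_n(x,y;w(\lambda))+O(1).
\]
In particular, $w(\tau\lambda)=L(w(\lambda))+O(1)$.
\end{lemma}
\begin{proof}
Consider a matrix of fixed size whose diagonal entries are comparable to $1$, and whose off-diagonal entries are $-\varepsilon_{uv}$, with $\varepsilon_{uv}\geq0$ sufficiently small. By the Neumann series, the $(x,y)$-entry of its inverse is comparable to the largest product of the $\varepsilon_{uv}$ along a self-avoiding path from $x$ to $y$.

By the sign property following \eqref{trace} and Lemma \ref{lemdecay}, this applies to $(I+Y_i(\bh(\lambda)))^{-1}$ and to $M_n(\bh(\lambda))$ for large $\lambda$. The first application shows that, for ports $u,v$ of one cell, $h_\alpha(\lambda)$ is comparable to the largest product of the $\varepsilon$'s along a path from $u$ to $v$ in that cell. The second then shows that $M_n^{-1}(x,y)\asymp e^{-d_n(x,y;w(\lambda))}$, while $M_n^{-1}(y,y)\asymp1$. Now use \eqref{transfer}.
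\end{proof}

The next lemma deals with complex values. For $\xi\in\mathbb C^{\mathcal A}$, write $w(\xi)=(-\log|\xi_\alpha|)_\alpha$.

\begin{lemma}\label{lemlocal}
Let $z$ be a length vector. There are $\eta,\delta\in(0,1)$ and $s_0>0$ such that the following hold for $s\geq s_0$.

(i). If $w(\xi)\geq sz$, then $w(\Phi^j(\xi))\geq\frac12\ell^jsz$ for all $j\geq0$.

(ii). If $\|w(\xi)-sz\|\leq\eta s$, then
\[
\Phi_\alpha(\xi)=\sum_{\nu\cdot z=\ell z_\alpha}\big(c_{\alpha,\nu}+O(e^{-\delta s})\big)\xi^\nu,
\]
where the sum is over the count vectors of the shortest walks.

(iii). Suppose $z$ is rigid. If $\xi$ belongs to the open set
\[
\mathcal U=\{\xi:\ \|w(\xi)-sz\|<\eta s/2\text{ for some }s>s_0\},
\]
then all iterates $\Phi^j(\xi)$ lie in $U$ and have no zero coordinate.
\end{lemma}
\begin{proof}
Choose $s_1$ with $\sum_\nu|c_{\alpha,\nu}|e^{-s_1\nu\cdot z}<\infty$ for all $\alpha$. If $w(\xi)\geq sz$ with $s\geq s_1$, then for every $\Lambda>0$,
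\begin{equation}\label{tail}
\sum_{\nu\cdot z\geq\Lambda}|c_{\alpha,\nu}\xi^\nu|\leq Ce^{-(s-s_1)\Lambda}.
\end{equation}
Taking $\Lambda=\ell z_\alpha$, we get $w(\Phi(\xi))\geq(\ell s-C)z$. Iterating gives (i) when $s_0$ is large.

The lengths $\nu\cdot z$ form a discrete set. So for small $\delta$, every walk from $p$ to $q$ which is not shortest has length at least $\ell z_\alpha+3\delta$. Apply \eqref{tail} with this value of $\Lambda$ and with $(1-\eta)s$ in place of $s$. Each shortest monomial has modulus at least $e^{-(1+\eta)\ell z_\alpha s}$, so (ii) follows when $\eta$ is small.

For (iii), suppose a shortest walk had two consecutive steps in one cell. By the triangle inequality, we could merge or delete them and obtain a shortest walk with another count vector. Hence rigidity and \eqref{weight} give $c_{\alpha,A_\alpha}>0$. By (ii),
\[
w(\Phi(\xi))=Aw(\xi)+O(1)\qquad\text{whenever }\|w(\xi)-sz\|\leq\eta s.
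\]
Since $A\geq0$ and $Az=\ell z$, we have $\|Av\|\leq\ell\|v\|$. Induction now gives, for $\xi\in\mathcal U$ and $s_0$ large,
\[
\|w(\Phi^j(\xi))-\ell^jsz\|\leq\ell^j\Big(\frac{\eta s}2+C\sum_{i=1}^j\ell^{-i}\Big)\leq\eta\ell^js,
\]
which proves (iii).
\end{proof}

If a length vector exists, then Lemma \ref{lemreal}, Lemma \ref{lemlocal}(i) and the monotonicity of $L$ give $w_\alpha(\tau^n)\asymp\ell^n$. Since $w_\alpha$ is increasing on $(0,\infty)$,
\begin{equation}\label{order}
w_\alpha(\lambda)\asymp\lambda^\theta,\qquad\lambda\geq1.
\end{equation}
When $A$ is primitive, that is, when some power of $A$ has positive entries, all pairs of vertices are governed by one function.

\begin{lemma}\label{lemprimitive}
Suppose $z$ is a rigid length vector and $A$ is primitive. There is a function $\Psi:(0,\infty)\to(0,\infty)$ such that $\ell^{-n}w(\tau^n\lambda)\to\Psi(\lambda)z$ for every $\lambda>0$. For distinct $x,y\in W_m$,
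\begin{equation}\label{pairs}
-\lim_{n\to\infty}\ell^{-n}\log h_{\tau^n\lambda}(x,y)=\ell^{-m}d_m(x,y;z)\,\Psi(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Put $y_n=\ell^{-n}w(\tau^n\lambda)$, and let $v>0$ be the left eigenvector of $A$ with $v\cdot z=1$. Since $L(y)\leq Ay$, Lemma \ref{lemreal} gives
\[
e_n:=\ell^{-1}Ay_n-y_{n+1}\geq-C\ell^{-n}z.
\]
We have $v\cdot e_n=v\cdot y_n-v\cdot y_{n+1}$. So $v\cdot y_n$ converges to a limit $\Psi(\lambda)$, which is positive by \eqref{order}. It follows that $v\cdot e_n\to0$, and hence $e_n\to0$. Thus $y_{n+k}-(A/\ell)^ky_n\to0$ for every fixed $k$. By the Perron--Frobenius theorem $(A/\ell)^k\to zv^t$, and so $y_n\to\Psi(\lambda)z$. Formula \eqref{pairs} follows from Lemma \ref{lemreal}.
\end{proof}

\section{\bf Escape condition}\label{sec4}

Let $\mathcal B$ be the set of $\lambda\in\mathbb C$ such that $\bh(\tau^n\lambda)\in U$ for some $n\geq0$. It is open, and $\bh(\tau^n\lambda)\to0$ locally uniformly on $\mathcal B$. By Lemma \ref{lemdecay}, $\mathbb S\subset\mathcal B$.

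\begin{definition}\label{defE}
Condition {\rm(E)} means that $\mathcal B$ contains a negative real number.
\end{definition}

\begin{proposition}\label{propE}
Each of the following implies {\rm(E)}:

(i). $\limsup_{k\to\infty}\lambda_{k+1}/\lambda_k>1$;

(ii). $r^{-T}<N$.
\end{proposition}
\begin{proof}
By (S2), all $\mathcal G$-invariant matrices on $V_0$ are symmetric. They therefore form a commutative algebra of dimension $T+1$, with $T+1$ common eigenspaces. The eigenvalues $\gamma_0(\lambda),\ldots,\gamma_T(\lambda)$ of $\Gamma(\lambda)=g_\lambda|_{V_0\times V_0}$ on these spaces are Stieltjes functions. By Lemma \ref{lemdecay},
\begin{equation}\label{ratioone}
\gamma_j(\tau^n\lambda)/G(\tau^n\lambda)\to1,\qquad\lambda\in\mathbb S.
\end{equation}

\medskip

{\it Claim. If there is an open interval $J\subset(-\infty,0)$ such that $\Gamma$ has no pole on $\tau^nJ$ for infinitely many $n$, then {\rm(E)} holds.}

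\medskip

Indeed, each $\gamma_j$ has at most one zero on such an interval $\tau^nJ$. After shrinking $J$ and passing to a subsequence, we may assume that each function $f_{n,j}(\lambda)=\gamma_j(\tau^n\lambda)/G(\tau^n)$ has no zero on $J$, and that its sign there does not depend on $n$. On the domain $(\mathbb C\setminus\mathbb R)\cup J$, these functions omit a half-line. Also $|f_{n,j}(i)|\asymp1$ by \eqref{sector} and \eqref{ratioone}.

By the theorems of Montel and Hurwitz, along a further subsequence $f_{n,j}$ converges to a holomorphic function without zeros. By \eqref{ratioone}, the limit does not depend on $j$. So on $J$ the matrix $\Gamma(\tau^n\lambda)/G(\tau^n)$ tends to a nonzero multiple of the identity, and $J\subset\mathcal B$. The claim holds.

\medskip

Under (i), rescale the gaps $(\lambda_k,\lambda_{k+1})$ by powers of $\tau$ so that their left endpoints lie in $[1,\tau]$. Passing to a subsequence, we obtain an interval as in the Claim.

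Assume (ii). The exponential representation of Stieltjes functions (\cite[Theorem 6.10]{SSV}, applied to $1/\gamma_j$) reads
\[
\log\frac{\gamma_j(1)}{\gamma_j(s)}=\int_0^\infty{\bf1}_{\{\gamma_j(-x)<0\}}\Big(\frac1{x+1}-\frac1{x+s}\Big)dx,\qquad s>1.
\]
Suppose that for almost every $x>0$, some $\gamma_j(-x)$ is negative. Sum over $j$ and take $s=\tau^n$. By \eqref{Gsize} and \eqref{ratioone}, we get
\[
(T+1)\,n\log(1/r)+O(1)\geq n\log\tau,
\]
and hence $r^{-T}\geq N$, a contradiction. So $\Gamma$ is holomorphic and positive definite on some interval $J\subset(-\infty,0)$. Then $G(\lambda)^{-1}M_n(\bh(\lambda))$, being a sum of inverses of principal submatrices of $\Gamma(\lambda)$, is holomorphic and positive definite on $J$. By \eqref{transfer}, $\Gamma$ has no pole on any $\tau^nJ$, and the Claim applies.
\end{proof}

\section{\bf Non-existence of the limit}\label{sec5}

In this section, we prove the general criterion. We will use three classical facts.

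\smallskip

(F1). A sequence of subharmonic functions on a domain, which is bounded above and does not tend to $-\infty$ locally uniformly, has a subsequence $u_n$ converging in $L^1_{\rm loc}$ to a subharmonic function $u$. Moreover, $\limsup_n\sup_Bu_n\leq\sup_Bu$ for compact $B$ \cite[Theorem 4.1.9]{H}.

(F2). If $u$ is subharmonic near a boundary point $\lambda_*$ of a connected open set $\Omega$, then $u(\lambda_*)=\limsup_{\Omega\ni\lambda\to\lambda_*}u(\lambda)$ \cite[Theorem 3.8.3]{R}.

(F3). For each $\epsilon\in(0,1)$ there is $H$ with the following property. If $f$ is holomorphic on $|\lambda|\leq2eR$, with $f(0)=1$ and $\log|f|\leq m$, then $\log|f|\geq-Hm$ on $|\lambda|\leq R$ outside a family of discs whose radii sum to at most $\epsilon R$ \cite[Chapter I, Theorem 11]{Le}.

\begin{proposition}\label{key}
Assume {\rm(E)}, and let $z$ be a rigid length vector. Then it is impossible that
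\begin{equation}\label{pure}
\lim_{n\to\infty}\ell^{-n}w(\tau^n\lambda)=\lambda^\theta z\qquad\text{for all }\lambda>0.
\end{equation}
\end{proposition}
\begin{proof}
Suppose \eqref{pure} holds. Choose a small disc $\Delta$ centered at a negative point of $\mathcal B$. Let $D$ be a domain containing $\Delta$ and the point $1$, whose closure is a compact subset of $\mathcal B$ on which the branch $-\pi/2<\arg\lambda<3\pi/2$ of $\lambda^\theta$ is defined. Such a domain exists because $\mathcal B$ contains the upper half-plane.

By compactness and Lemma \ref{lemlocal}(i), there is $c>0$ such that for all large $n$, the function $\bh(\tau^n\lambda)$ is holomorphic on $D$ and
\begin{equation}\label{negative}
\ell^{-n}\log|h_\alpha(\tau^n\lambda)|\leq-cz_\alpha,\qquad\lambda\in D.
\end{equation}
Define the subharmonic functions
\[
u_{n,\alpha}(\lambda)=\ell^{-n}\log|h_\alpha(\tau^n\lambda)|+z_\alpha\Re\lambda^\theta,\qquad\lambda\in D.
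\]
By (F1) and \eqref{pure}, along a subsequence they converge in $L^1_{\rm loc}(D)$ to subharmonic functions $u_\alpha$, $\alpha\in\mathcal A$. We show that these limits vanish identically.

\medskip

{\it Step 1. All $u_\alpha$ vanish near $\lambda=1$.}

By \eqref{pure}, $\bh(\tau^n)\in\mathcal U$ for some large $n$. Hence $\bh(\tau^n\lambda)\in\mathcal U$ on a disc $\Delta_1\subset D$ centered at $1$. By Lemma \ref{lemlocal}(iii), $h_\alpha(\tau^j\lambda)$ has no zero on $\Delta_1$ for any $j\geq n$. The functions $\ell^{-j}\log h_\alpha(\tau^j\lambda)$, taken real on the real diameter, have negative real parts. They converge to $-z_\alpha\lambda^\theta$ on that diameter, and hence on $\Delta_1$ by Vitali's theorem.

\medskip

{\it Step 2. All $u_\alpha$ vanish on $D$.}

Let $\Omega$ be the component containing $\Delta_1$ of the interior of the set where all $u_\alpha$ vanish. Suppose there is a point $\lambda_*\in D\cap\partial\Omega$. By (F2), $u_\alpha(\lambda_*)=0$ for all $\alpha$. By \eqref{negative}, it follows that $s_*:=\Re\lambda_*^\theta>0$.

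Let $\varepsilon>0$ be small, to be fixed below. By upper semicontinuity, we can choose $R$ such that the disc $B(\lambda_*,8R)$ lies in $D$, does not contain $\Omega$, and
\[
u_\alpha<\varepsilon,\qquad|\Re\lambda^\theta-s_*|<\varepsilon\qquad\text{on }B(\lambda_*,8R).
\]
Take $n$ large in our subsequence. By (F1), $u_{n,\alpha}\leq2\varepsilon$ on $B(\lambda_*,7R)$. By the $L^1$-convergence on $\Omega$, there is a point $\lambda'\in\Omega\cap B(\lambda_*,R/4)$ with $u_{n,\alpha}(\lambda')\geq-\varepsilon$ for all $\alpha$.

Apply (F3), with center $\lambda'$ and $\epsilon=1/(5\#\mathcal A)$, to each of the functions
\[
h_\alpha(\tau^n\lambda)\exp(\ell^nz_\alpha\lambda^\theta)
\]
divided by its value at $\lambda'$. Here we can take $m=3\varepsilon\ell^n$. The diameters of all the exceptional discs sum to less than $R/2$. So some circle $\mathcal C$, with center $\lambda'$ and radius in $(R/2,R)$, avoids them. On $\mathcal C$ we have $-(1+3H)\varepsilon\leq u_{n,\alpha}\leq2\varepsilon$, and hence
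\[
\|w(\tau^n\lambda)-\ell^ns_*z\|\leq C\varepsilon\ell^n,\qquad\lambda\in\mathcal C,
\]
where $C$ depends only on $z$ and $\#\mathcal A$. We fix $\varepsilon$ with $C\varepsilon<\eta s_*/2$. Then for our large $n$, $\bh(\tau^n\lambda)\in\mathcal U$ on $\mathcal C$, and hence on an open annulus around $\mathcal C$.

By Lemma \ref{lemlocal}(iii), $u_{j,\alpha}$ is harmonic on this annulus for every $j\geq n$. Therefore $u_\alpha$ is harmonic there too. The connected set $\Omega$ has points both inside and outside $\mathcal C$, so it meets $\mathcal C$. Thus $u_\alpha$ vanishes on an open subset of the annulus, and so on all of it.

By the maximum principle, $u_\alpha\leq0$ inside $\mathcal C$. As $u_\alpha(\lambda')=0$, we conclude that $u_\alpha\equiv0$ inside $\mathcal C$. But $\lambda_*$ lies inside $\mathcal C$, so $\lambda_*\in\Omega$, a contradiction. Hence $\Omega=D$.

\medskip

Finally, $|h_\alpha(\tau^n\overline\lambda)|=|h_\alpha(\tau^n\lambda)|$. So by Step 2, the function $\Re\lambda^\theta$ is invariant under complex conjugation on $\Delta$. This says that $\cos\theta(\pi+\psi)=\cos\theta(\pi-\psi)$ for all small $\psi$, which is false because $0<\theta<1$.
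\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $K$ be a p.c.f. self-similar set as in Section \ref{sec2}, satisfying {\rm(E)}.

(i). If {\rm(R)} holds, then there is no $\kappa>0$ such that $t^\kappa\log p_t(p,q)$ has a finite nonzero limit as $t\to0$ for all distinct $p,q\in V_0$.

(ii). If there is a rigid length vector whose matrix $A$ is primitive, then for all distinct $x,y\in V_*$,
\begin{equation}\label{oscillate}
-\infty<\liminf_{\lambda\to+\infty}\frac{\log g_\lambda(x,y)}{\lambda^\theta}<\limsup_{\lambda\to+\infty}\frac{\log g_\lambda(x,y)}{\lambda^\theta}<0.
\end{equation}
Consequently, for all such $x,y$ and all $\kappa>0$, the function $t^\kappa\log p_t(x,y)$ has no finite nonzero limit as $t\to0$.
\end{theorem}
\begin{proof}
(i). Suppose the limits exist, and put $\theta'=\kappa/(1+\kappa)$. By Lemma \ref{lemabel} and \eqref{gversush}, $\lambda^{-\theta'}w(\lambda)$ converges to some $z\in(0,\infty)^{\mathcal A}$. Lemma \ref{lemreal} gives $L(z)=\tau^{\theta'}z$. So $z$ is a length vector, $\theta'=\theta$, and \eqref{pure} holds. By (R), this contradicts Proposition \ref{key}.

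(ii). The outer inequalities follow from \eqref{gversush}, \eqref{pairs} and monotonicity in $\lambda$. If the middle one were an equality, then \eqref{pairs} would give $\Psi(\lambda)=c\lambda^\theta$. Then \eqref{pure} would hold for the rigid length vector $cz$, contradicting Proposition \ref{key}. The last assertion follows from \eqref{oscillate} and Lemma \ref{lemabel}.
\end{proof}

The exponent $\kappa=\theta/(1-\theta)$ is the one in \eqref{limit}, with $d_w=\log\tau/\log\ell$. For this exponent, the heat kernel estimates quoted in Section \ref{sec1} exclude the limits $0$ and $-\infty$ on nested fractals.

\begin{corollary}\label{corldp}
Under the assumptions of Theorem \ref{main}(ii), let $x\in V_*$ and $\kappa=\theta/(1-\theta)$. As $\varepsilon\to0$, the laws of $(X_{\varepsilon t})_{0\leq t\leq1}$ under $\mathbb P_x$ do not satisfy a large deviation principle on $C([0,1],K)$ with speed $\varepsilon^{-\kappa}$, for any rate function.
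\end{corollary}
\begin{proof}
Suppose they do. Fix $y\in V_*\setminus\{x\}$, and let $c\in[0,\infty]$ be the infimum of the rate function over the closed set of paths visiting $y$. For large $m$, let $\sigma_m$ be the hitting time of the union of the $m$-cells containing $y$. This union is a neighborhood of $y$, so
\[
\limsup_{\varepsilon\to0}\varepsilon^\kappa\log\mathbb P_x(\sigma_y\leq\varepsilon)\leq-c\leq\liminf_{\varepsilon\to0}\varepsilon^\kappa\log\mathbb P_x(\sigma_m\leq\varepsilon).
\]
Put $c'=\inf_{s>0}(s+cs^{-\kappa})$. Laplace's method gives
\[
\limsup_{\lambda\to+\infty}\lambda^{-\theta}\log h_\lambda(x,y)\leq-c'\leq\liminf_{\lambda\to+\infty}\lambda^{-\theta}\log\mathbb E_xe^{-\lambda\sigma_m}.
\]
The point $v=X_{\sigma_m}$ belongs to $V_m$ and lies in a common $m$-cell with $y$. So $v$ and $y$ are joined by an $(m+1)$-walk with at most $N$ steps. By Lemma \ref{lemreal} and \eqref{order}, $-\log h_\lambda(v,y)\leq C\ell^{-m}\lambda^\theta$ for large $\lambda$, with $C$ independent of $m$. The strong Markov property now yields
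\[
\liminf_{\lambda\to+\infty}\lambda^{-\theta}\log h_\lambda(x,y)\geq-c'-C\ell^{-m}.
\]
Letting $m\to\infty$ and using \eqref{gversush}, we contradict \eqref{oscillate}.
\end{proof}

\section{\bf Examples}\label{sec7}\label{sec6}

In this section, we treat three classes of examples. Each carries its symmetric self-similar resistance form with equal renormalizing factors \cite{L,K}.

\subsection{Example: gaskets}
Suppose that $\mathcal G$ acts doubly transitively on $V_0$, so that $T=1$. This covers the Sierpinski gaskets of every level and of every dimension at least two.

\begin{theorem}\label{thmdouble}
If $T=1$ and $\#V_0\geq3$, then the conclusions of Theorem \ref{main}(ii) and Corollary \ref{corldp} hold.
\end{theorem}
\begin{proof}
Here $z=1$ is a rigid length vector and $A=(\ell)$, where $\ell$ is the least number of steps between two boundary points. The effective resistance between two ports of a $1$-cell is at most $r$ times that between two points of $V_0$. By the triangle inequality for the resistance metric, $1\leq\ell r$. In view of Proposition \ref{propE}(ii), it remains to show that $\ell<N$.

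A shortest walk uses each cell at most once, and two of its cells which are not consecutive are disjoint. If $\ell=N$, the intersection graph of the $1$-cells is therefore a path, and one of its end cells contains a boundary point. By (S1) and (S2), every boundary point then lies in an end cell. By (S3), this gives $\#V_0=2$, a contradiction.
\end{proof}

\subsection{Example: polygaskets}
Let $N\geq5$ be an integer not divisible by $4$, and let $V_0=\{p_j:\ j\in\mathbb Z/N\mathbb Z\}$ be the vertices of a regular $N$-gon. The {\it $N$-polygasket} is generated by the homotheties $F_j$ centered at $p_j$, with the common ratio for which adjacent cells just touch. For $N=5$ it is the pentagasket, and for $N=6$ the hexagasket. (The case $N=3$ is SG.)

We take $\mathcal G$ to be the dihedral group, and label the types by cyclic distance. Put $a=\lceil N/4\rceil$ and $b=N-2a$. The cells form a ring, with $F_j(p_{j+a})=F_{j+1}(p_{j+1-a})$. So $B_j=\{p_j,p_{j+a},p_{j-a}\}$, and the active types are $a$ and $b$, which may coincide. Note that $2\leq a<N/2$ and $1\leq b<N/2<2a$.

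We first need a general inequality, which says that $d_w>2$.

\begin{lemma}\label{lemwalk}
In the setting of Section \ref{sec2}, suppose a length vector exists and $\ell<N$. Then $\theta<1/2$.
\end{lemma}
\begin{proof}
Fix $m\geq1$. Give an $m$-cell the weight $2$ if it meets $V_0$, and the weight $1$ otherwise. The weight of a $jm$-cell is the product of the weights of the $j$ blocks of its word. We multiply the length of each step by the weight of its cell.

Let $(p,q)$ be a pair of type $\alpha\in\mathcal A$. Splitting a walk into its maximal runs inside $1$-cells, we see by induction that $d_m(p,q;z)\geq\ell^mz_\alpha$. The first step of an $m$-walk from $p$ to $q$ has weight $2$. So its weighted length is at least $(\ell^m+c)z_\alpha$, where $c=\min z/\max z$. Splitting into runs inside $m$-cells, we see in the same way that every $jm$-walk from $p$ to $q$ has weighted length at least $(\ell^m+c)^jz_\alpha$.

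Let $f$ be the weighted distance from $p$ on $W_{jm}$, extended to each cell with minimal energy. Its oscillation on the ports of a cell is at most $\max z$ times the weight of the cell. By (S3), exactly $\#V_0$ of the $m$-cells have weight $2$. Hence
\[
(\ell^m+c)^{2j}\leq C|f(q)-f(p)|^2\leq C\mathcal E[f]\leq Cr^{-jm}(N^m+3\#V_0)^j.
\]
Letting $j\to\infty$, we get $(\ell^m+c)^2\leq r^{-m}(N^m+3\#V_0)$. If $\tau\leq\ell^2$, this implies
\[
(1+c\ell^{-m})^2\leq1+3\#V_0\,N^{-m},
\]
which fails for large $m$. So $\ell^2<\tau$.
\end{proof}

\begin{theorem}\label{thmpoly}
On every polygasket, the conclusions of Theorem \ref{main}(ii) and Corollary \ref{corldp} hold.
\end{theorem}
\begin{proof}
{\it Shortest walks.} Let $(z_a,z_b)$ be the positive eigenvector of the primitive matrix
\[
\begin{pmatrix}2&a-1\\2&b-1\end{pmatrix},
\]
with eigenvalue $\ell$. If $a=b$, then $z_a=z_b$, and we replace the matrix by $(a+1)$. Since $b-1\leq2(a-1)$, we have $z_b<2z_a$. So the shortest way to cross a cell of the ring is a single step of type $b$. For $m\in\{a,b\}$, the unique shortest walk from $p_0$ to $p_m$ therefore has two steps of type $a$ and $m-1$ steps of type $b$. Thus $z$ is a rigid length vector with primitive matrix. Also $\ell\leq1+\max(a,b)<N$, so $\theta<1/2$ by Lemma \ref{lemwalk}. It remains to verify (E).

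\medskip

{\it The transfer map.} Let $f_0$ and $f_\pm$ be the values of $f$ at $p_j$ and $p_{j\pm a}$. The quadratic form of $(I+Y_j(\xi))^{-1}$ is
\[
\frac{f_+^2-2\xi_bf_+f_-+f_-^2}{1-\xi_b^2}+\frac{\big(f_0-\rho(f_++f_-)\big)^2}{1-2\rho\xi_a},\qquad\rho=\frac{\xi_a}{1+\xi_b}.
\]
Taking Fourier transforms around the ring, we see that $M_1(\xi)^{-1}|_{V_0\times V_0}$ has the eigenvalues
\[
1-2\rho\xi_a+\rho^2(1+\cos k)\frac{1-\xi_b^2}{1-\xi_b\cos k}=1+\xi_a^2\frac{\cos k-1}{1-\xi_b\cos k},
\]
where $k\in\frac{2\pi}N\{0,\ldots,N-1\}$. By \eqref{transfer}, for $m\in\{a,b\}$,
\begin{equation}\label{ring}
h_m(\tau\lambda)=\frac{rG(\lambda)}{G(\tau\lambda)}\,h_a(\lambda)^2\,S_m(h_b(\lambda)),\qquad
S_m(y)=\frac1N\sum_ke^{ikm}\frac{\cos k-1}{1-y\cos k}.
\end{equation}
If $y\neq0$ and $1/y\notin[-1,1]$, write $1/y=\cosh\zeta$ with $\Re\zeta>0$. The formula
\[
\frac1N\sum_k\frac{e^{ikm}}{\cosh\zeta-\cos k}=\frac{\cosh((N/2-m)\zeta)}{\sinh\zeta\,\sinh(N\zeta/2)}
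\]
for the Green function of a cycle gives
\[
S_m(y)=\cosh\zeta\,\tanh(\zeta/2)\,\frac{\cosh((N/2-m)\zeta)}{\sinh(N\zeta/2)}\neq0.
\]

The functions $G_\pm=G(1\pm h_b)$ are Stieltjes functions. Since $G_+/G_-$ omits $(-\infty,0]$, the function $h_b$ omits $(-\infty,-1]\cup[1,\infty)$ on $\mathbb S$. So by \eqref{ring}, if $h_a$ and $h_b$ are nonzero at $\lambda\in\mathbb S$, they are nonzero at $\tau\lambda$. Both tend to $1$ as $\lambda\to0$. Hence they have no zero in $\mathbb S$.

\medskip

{\it Condition {\rm(E)}.} Let $\varpi_n$ be the harmonic measure of $\mathbb S$ seen from $\tau^n$. The function $h_a$ is a difference of two Stieltjes functions divided by a third. So in the variable $\sqrt\lambda$, it is of bounded type in the right half-plane. It has no zero there and is meromorphic across the boundary. By Nevanlinna's factorization \cite[Theorems 9 and 10]{dB}, $\log|h_a|$ is the Poisson integral of its boundary values plus a multiple of $\Re\sqrt\lambda$. This multiple is zero by \eqref{order}, because $\theta<1/2$. Thus
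\begin{equation}\label{outer}
\int\log|h_a|\,d\varpi_n=\log h_a(\tau^n)\to-\infty.
\end{equation}

Next, let $f$ be any of the functions
\[
\frac{rG(\lambda)}{G(\tau\lambda)},\qquad\frac1{1-h_b\cos k}=\frac{2G}{(1-\cos k)G_++(1+\cos k)G_-}.
\]
It is a quotient of Stieltjes functions, and $f(\tau^n)\to1$. Hence $|f|^{1/4}\leq\sqrt2\,\Re f^{1/4}$ on $\mathbb S$, and Fatou's lemma gives $\int\log^+|f|\,d\varpi_n\leq C$. Combining this with \eqref{ring} and \eqref{outer}, we get
\[
\int\log|\bh(\tau\lambda)|\,d\varpi_n(\lambda)\leq2\log h_a(\tau^n)+C\to-\infty.
\]
So $\bh(\tau\lambda)\in U$ for some $\lambda<0$, which is (E).
\end{proof}

\subsection{Example: Lindstr\o m's snowflake}
Let $V_0=\{p_j:\ j\in\mathbb Z/6\mathbb Z\}$ be the vertices of a regular hexagon centered at $0$. The snowflake is generated by $F_j(x)=(x+2p_j)/3$ and $F_c(x)=x/3$, so that $N=7$. With $\mathcal G$ the dihedral group, the types are the cyclic distances $1,2,3$, and all of them are active.

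The ports of the central cell are $C_j=F_c(p_j)$. The ports of the $j$-th outer cell are $p_j$, $C_j=F_j(p_{j+3})$ and $J_{j\pm1/2}=F_j(p_{j\pm2})$. In this cell, the steps $p_jJ_{j\pm1/2}$ and $J_{j-1/2}J_{j+1/2}$ have type $2$, the step $p_jC_j$ has type $3$, and the steps $J_{j\pm1/2}C_j$ have type $1$.

\begin{lemma}\label{lemr}
On the snowflake, $1/r<1.9$. In particular, {\rm(E)} holds.
\end{lemma}
\begin{proof}
The energy dissipated in $K$ by a current $f$ on $V_0$ with $\sum f=0$ is a quadratic form in $f$. By symmetry, it is diagonal in the Fourier modes $(e^{i\pi jm/3})_m$, with positive eigenvalues $\beta^*=(\beta^*_1,\beta^*_2,\beta^*_3)$ on the modes $j=\pm1,\pm2,3$. For any positive eigenvalues $\beta$, such a form equals $-\sum_{\{u,v\}}R_{uv}f(u)f(v)$ on real currents, where $R_{uv}$ depends only on the type, and
\[
R_1=\frac{\beta_1+3\beta_2+2\beta_3}3,\qquad R_2=\beta_1+\beta_2,\qquad R_3=\frac{4\beta_1+2\beta_3}3.
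\]

Feed in the mode $j$ at $V_0$, and let $s$ be real. From the outer cell at $p_0$, let the currents $1-2s$ and $s(1\mp i\cot(\pi j/6))$ leave at $C_0$ and $J_{\pm1/2}$ respectively. Extend this to the other cells by rotation, with the phases of the mode. Kirchhoff's law holds at every port. By Thomson's principle and self-similarity, $\beta^*_j/r\leq Q_j(s;\beta^*)$, where
\[
Q_j(s;\beta)=2R_2s+R_3(1-2s)-R_2s^2-2R_1s(1-2s)+R_2s^2\cot^2\frac{\pi j}6+\beta_j(1-2s)^2.
\]
As a sum of energies, $Q_j$ is linear and increasing in $\beta$. Given a test vector $\beta$, choose $j$ maximizing $\beta_j^*/\beta_j$. For this $j$ we obtain $1/r\leq Q_j(s;\beta)/\beta_j$ for every $s$.

Take $\beta=(36,27,24)$, so that $(R_1,R_2,R_3)=(55,63,64)$. Then
\[
Q_1=100-256s+490s^2,\quad Q_2=91-220s+286s^2,\quad Q_3=88-208s+253s^2.
\]
At $s=\frac14,\frac25,\frac25$ respectively, the values are $66.625$, $48.76$ and $45.28$. Each is less than $1.9\beta_j$. Finally, $1.9^3<7$, so Proposition \ref{propE}(ii) applies.
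\end{proof}

The snowflake has a one-parameter family of length vectors, and the two extreme ones are not rigid. We show that they cannot arise from the heat kernel.

\begin{theorem}\label{thmsnow}
On Lindstr\o m's snowflake, there is no $\kappa>0$ such that $t^\kappa\log p_t(p,q)$ has a finite nonzero limit as $t\to0$ for all distinct $p,q\in V_0$.
\end{theorem}
\begin{proof}
Suppose there is such a $\kappa$. As in the proof of Theorem \ref{main}(i), \eqref{pure} holds for some length vector $z$. By Lemma \ref{lemr} and Proposition \ref{key}, it suffices to prove that $z$ is rigid.

Consider first the step lengths $(2,3,y)$ with $3\leq y\leq4$. The distances between the ports outside $V_0$ are:
\begin{itemize}
\item $3,6,7$ between two $J$'s whose indices differ by $1,2,3$;
\item $2,4,5$ between a $J$ and a $C$ whose indices differ by $\frac12,\frac32,\frac52$;
\item $2,3,y$ between two $C$'s whose indices differ by $1,2,3$.
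\end{itemize}
Adding the first and last steps, we find the following walks from $p_0$.
\begin{center}
\begin{tabular}{c|l|l|l}
to & walk & length & other walks\\ \hline
$p_1$ & $p_0J_{1/2}p_1$ & $6$ & $\geq8$\\
$p_2$ & $p_0J_{1/2}J_{3/2}p_2$ & $9$ & $\geq10$\\
 & $p_0C_0C_2p_2$ & $2y+3$ & \\
$p_3$ & $p_0C_0C_3p_3$ & $3y$ & $\geq8+y$
\end{tabular}
\end{center}
So $(2,3,y)$ is a length vector, $\ell=3$, and the vector is rigid for $3<y<4$.

Conversely, our vector $z$ satisfies $3z_2\leq z_2+2z_3$. It also satisfies $3z_3\leq4z_2$, by the walk $p_0J_{1/2}J_{3/2}J_{5/2}p_3$. Since the first and last steps of any walk between boundary points have length at least $z_2$, we get $3z_1=2z_2$. Hence $z$ is a multiple of $(2,3,y)$ for some $y\in[3,4]$, and we must exclude the endpoints.

At both endpoints the triangle inequalities in each cell are strict. So no shortest walk has two consecutive steps in one cell, and \eqref{weight} applies to all shortest walks. Write $\xi=\bh(\tau^n)$ and $\xi'=\bh(\tau^{n+1})$. By \eqref{pure}, Lemma \ref{lemlocal}(ii) applies for large $n$. Below, $\varepsilon_n$ denotes quantities which are $O(e^{-c3^n})$.

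\medskip

{\it Case 1. $y=3$.} The shortest walks give
\[
\xi_2'=\tfrac14(\xi_2^3+\xi_2\xi_3^2)(1+\varepsilon_n),\qquad\xi_3'=\tfrac14\xi_3^3(1+\varepsilon_n).
\]
So $x_n=\xi_2/\xi_3$ satisfies $x_{n+1}=(x_n^3+x_n)(1+\varepsilon_n)$.

\medskip

{\it Case 2. $y=4$.} Each of the two walks from $p_0$ to $p_3$ through three $J$'s has weight $\frac18$. Dropping the other positive terms, we get
\[
\xi_2'=\tfrac14\xi_2^3(1+\varepsilon_n),\qquad\xi_3'\geq\tfrac14(\xi_3^3+\xi_2^4)(1+\varepsilon_n).
\]
So $x_n=(\xi_3/2)/(\xi_2/2)^{4/3}$ satisfies $x_{n+1}\geq(x_n^3+2)(1+\varepsilon_n)$.

\medskip

In both cases $x_n$ is bounded below by a positive constant, since $\sum|\varepsilon_n|<\infty$. The recursion then forces $x_n\to\infty$, and $\log x_{n+1}\geq3\log x_n-1$ for large $n$. Hence $\liminf_n3^{-n}\log x_n>0$. On the other hand, by \eqref{pure}, $3^{-n}\log x_n$ tends to $z_3-z_2=0$ in Case 1, and to $\frac43z_2-z_3=0$ in Case 2. This contradiction shows that $3<y<4$, and completes the proof.
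\end{proof}

\end{document}
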